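# The Dirac–Coulomb boundary triple from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassano and Pizzichillo constructed an explicit boundary triple for the three-dimensional Dirac operator with electric, scalar and anomalous magnetic Coulomb potentials of arbitrary strength. We give a short proof of their theorem. It includes the asymptotic expansions and the self-adjointness statement that they import from an earlier paper. In each partial wave, their boundary maps are the two components of $\lim_{r\to0}r^{-M}f(r)$, for a real traceless $2\times2$ matrix $M$. The analysis reduces to one Cauchy–Schwarz estimate. By Cayley–Hamilton, the same estimate also handles the partial waves that need no boundary condition, including the threshold case.

## 1. The theorem

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the standard Dirac matrices, and let $m,\nu,\mu,\lambda\in\mathbb R$ be arbitrary. Write $r=|x|$ and $\hat x=x/r$, and set
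$$
H=-i\alpha\cdot\nabla+m\beta+\frac1r\bigl(\nu+\mu\beta-i\lambda\,\alpha\cdot\hat x\,\beta\bigr).
$$
Let $H_{\min}$ be the symmetric operator in $L^2(\mathbb R^3)^4$ given by $H$ on $C_c^\infty(\mathbb R^3\setminus\{0\})^4$. Its adjoint $H_{\max}$ is closed. It acts as $H$ on all $\psi\in L^2$ with $H\psi\in L^2$, in the sense of distributions on $\mathbb R^3\setminus\{0\}$. Inner products are linear in the first argument.

### Separation of variables

The only fact we quote about the Dirac operator is the textbook separation of variables [T, §4.6], which is needed even to state the theorem.

A *channel* is a pair $s=(k,m_j)$ with $k\in\mathbb Z\setminus\{0\}$, $j=|k|-\frac12$ and $m_j\in\{-j,-j+1,\dots,j\}$. The spinor harmonics $\Phi_s^\pm$, normalized as in [T, CP2], are smooth and form an orthonormal basis of $L^2(\mathbb S^2)^4$. For $f=(f^+,f^-):(0,\infty)\to\mathbb C^2$ put
$$
(U_sf)(x)=r^{-1}\bigl(f^+(r)\Phi_s^+(\hat x)+f^-(r)\Phi_s^-(\hat x)\bigr).
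$$
The expansion $\psi=\sum_sU_sf_s$ identifies $L^2(\mathbb R^3)^4$ unitarily with $\bigoplus_sL^2(0,\infty)^2$. For smooth $f$, with $\kappa=k+\lambda$, one has the pointwise identity
$$
HU_sf=U_sh_sf,\qquad
h_s=\begin{pmatrix}m+\frac{\nu+\mu}r&-\partial_r+\frac\kappa r\\[2pt] \partial_r+\frac\kappa r&-m+\frac{\nu-\mu}r\end{pmatrix}.
\tag{1}
$$

With $\sigma_3=\operatorname{diag}(1,-1)$, we rewrite the radial operator as
$$
h_s=J\Bigl(\partial_r-\frac{M_s}r\Bigr)+m\sigma_3,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
M_s=\begin{pmatrix}-\kappa&\mu-\nu\\ \mu+\nu&\kappa\end{pmatrix}.
\tag{2}
$$
The matrix $M_s$ is real, and
$$
\operatorname{tr}M_s=0,\qquad M_s^2=\delta_s,\qquad\text{where }\ \delta_s=(k+\lambda)^2+\mu^2-\nu^2 .
\tag{3}
$$
Here and below a scalar also denotes the corresponding multiple of the identity. For a matrix $N$ we write $r^N=\exp(N\log r)$.

Let $I=\{s:\delta_s<\frac14\}$. This set is finite. Order it in any way, and let $d=|I|$.

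**Theorem** (Cassano–Pizzichillo [CP2, Definition 1.4 and Theorem 1.5]).

**(a)** *Let $\psi=\sum_sU_sf_s\in\mathcal D(H_{\max})$ and $s\in I$. The limit*
$$
a_s=(a_s^+,a_s^-)=\lim_{r\to0}r^{-M_s}f_s(r)
\tag{4}
$$
*exists, and it is the unique vector in $\mathbb C^2$ such that*
$$
f_s(r)=r^{M_s}a_s+o(r^{1/2})\qquad(r\to0).
\tag{5}
$$

**(b)** *Put $\Gamma^\pm\psi=(a_s^\pm)_{s\in I}\in\mathbb C^d$. Then $(\mathbb C^d,\Gamma^+,\Gamma^-)$ is a boundary triple for $H_{\max}$. That is, $(\Gamma^+,\Gamma^-)$ maps $\mathcal D(H_{\max})$ onto $\mathbb C^d\oplus\mathbb C^d$, its kernel is dense in $L^2(\mathbb R^3)^4$, and for all $\psi,\varphi\in\mathcal D(H_{\max})$,*
$$
\langle\psi,H_{\max}\varphi\rangle-\langle H_{\max}\psi,\varphi\rangle
=\langle\Gamma^+\psi,\Gamma^-\varphi\rangle-\langle\Gamma^-\psi,\Gamma^+\varphi\rangle .
\tag{6}
$$

In [CP2] the expansion and the maps $\Gamma^\pm$ are written out separately for $0<\delta_s<\frac14$, $\delta_s=0$ and $\delta_s<0$. Section 4 checks that they are exactly those above, with the same normalization.

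## 2. Earlier proofs and what is new

**The original proof.** The proof in [CP2] rests on two results of [CP1]. The first is Proposition 3.1 there, which describes the radial maximal domains using weighted Hardy-type inequalities and trace lemmas. The second is Theorem 1.1 there, which gives essential self-adjointness for $\delta\ge\frac14$. Five regimes are treated separately:
$$
\delta>\tfrac14,\qquad \delta=\tfrac14,\qquad 0<\delta<\tfrac14,\qquad \delta=0,\qquad \delta<0 .
$$

**The Weyl–Weidmann route.** The shortest other approach I know uses Weyl's limit-point/limit-circle theory, in Weidmann's version for Dirac systems [W]. Morozov and Müller [MM, §3] carry this out for the radial electric Coulomb operator. They list the zero-energy solutions case by case, test their square integrability, and invoke the general theory. The analysis then lies in the cited results: Weyl's alternative, and the description of extensions by Wronskians. To reach the theorem above by this route, one must also prove the expansion (5).

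**Related results.** Arai [A] proved that $H_{\min}$ is essentially self-adjoint exactly when $d=0$. Gallone and Michelangeli [GM] classified the radial extensions for the electric potential with $\sqrt3/2<|\nu|<1$, using Kreĭn–Višik–Birman theory. Dereziński and Ruba [DR] determined the minimal and maximal half-line domains, even for complex couplings, as part of a much larger study.

**What is new.** The contribution here is the proof. Any proof of the theorem has to establish (5). We show that a short estimate giving (5) also gives the rest, by integration by parts and $2\times2$ algebra.

1. Formula (4) treats all $\delta<\frac14$ at once, without diagonalizing $M$. The boundary form is then read off from $\det r^{-M}=1$.
2. For $\delta\ge\frac14$ we apply the *same* estimate to $(M-\sqrt\delta)f$. A trace identity shows that this alone forces the boundary form to vanish. The threshold $\delta=\frac14$ needs no separate argument.

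The proof uses no Hardy inequality, Weyl theory, deficiency indices or special functions, and no result from [CP1] or [CP2].

The individual tools are classical. Scalar versions of the Lemma below are standard for regular singular operators; see [BS] and [CP1]. Showing that a Wronskian vanishes because an integral would otherwise diverge is the idea behind Levinson's limit-point criterion [CL, Ch. 9]. The matrix $M$ appears in [CP1, CP2] in the case $\delta=0$. I have not found the reduction in item 2 in the literature.

## 3. Proof of the theorem

For a constant $2\times2$ matrix $N$, let
$$
\mathcal D_N=\{f\in L^2(0,\infty)^2:\ f'-Nf/r\in L^2(0,\infty)^2\},
$$
where $f'$ is the distributional derivative. If $f\in\mathcal D_N$ then $f'\in L^2_{\rm loc}$, so $f$ is locally absolutely continuous on $(0,\infty)$.

**Lemma.** *Suppose that $C_N^2:=\int_0^1\|t^{-N}\|^2\,dt<\infty$. Then for every $f\in\mathcal D_N$ the limit $a=\lim_{r\to0}r^{-N}f(r)$ exists, and $f(r)=r^Na+o(r^{1/2})$.*

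*Proof.* Let $u=f'-Nf/r$. Then $(r^{-N}f)'=r^{-N}u$ is integrable on $(0,1)$, being a product of two $L^2$ functions. So $a$ exists. Integrating from $0$ to $r$, multiplying by $r^N$ and using Cauchy–Schwarz, we get
$$
|f(r)-r^Na|=\Bigl|\int_0^r(t/r)^{-N}u(t)\,dt\Bigr|\le C_N\,r^{1/2}\,\|u\|_{L^2(0,r)}=o(r^{1/2}).\qquad\square
$$

### Step 1. Boundary values

Let $\psi=\sum_sU_sf_s\in\mathcal D(H_{\max})$. Test $H_{\max}\psi$ against $U_s\phi$ with $\phi\in C_c^\infty(0,\infty)^2$. By (1), the $s$-th component of $H_{\max}\psi$ is the distribution $h_sf_s$. By (2), therefore, $f_s\in\mathcal D_{M_s}$.

Let $s\in I$. The eigenvalues $\pm\sqrt{\delta_s}$ of $M_s$ have real parts in $(-\frac12,\frac12)$. Hence, for some $\theta<\frac12$,
$$
\|r^{\pm M_s}\|\le Cr^{-\theta}\qquad(0<r\le1).
\tag{7}
$$
The Lemma with $N=M_s$ now gives (4) and (5). Conversely, multiplying (5) by $r^{-M_s}$ and using (7) gives (4), so $a_s$ is unique. This proves (a).

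### Step 2. Green's identity

For $v,w\in\mathbb C^2$ put
$$
[v,w]=\langle Jv,w\rangle=v^+\overline{w^-}-v^-\overline{w^+}=\det(v,\bar w).
$$
Every real $2\times2$ matrix $A$ satisfies
$$
[Av,Aw]=(\det A)\,[v,w],\qquad [Av,w]+[v,Aw]=(\operatorname{tr}A)\,[v,w].
\tag{8}
$$

Fix any channel and drop the index $s$. Let $f,g\in\mathcal D_M$ and $W(r)=[f(r),g(r)]$. Since $\operatorname{tr}M=0$ and $m\sigma_3$ is Hermitian, (8) and (2) give
$$
W'=[f'-Mf/r,\ g]+[f,\ g'-Mg/r]=\langle hf,g\rangle_{\mathbb C^2}-\langle f,hg\rangle_{\mathbb C^2}.
$$
Both $W$ and $W'$ are integrable on $(0,\infty)$. So $W$ has limits at both ends, and its limit at infinity is zero. Therefore
$$
\langle f,hg\rangle_{L^2}-\langle hf,g\rangle_{L^2}=W(0+).
\tag{9}
$$

*Suppose $\delta<\frac14$.* The matrix $r^{-M}$ is real and has determinant $r^{-\operatorname{tr}M}=1$. By (8), $W=[r^{-M}f,\,r^{-M}g]$. Hence
$$
W(0+)=[a,b],
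\tag{10}
$$
where $a$ and $b$ are the limits (4) for $f$ and $g$.

*Suppose $\delta\ge\frac14$.* Put $\gamma=\sqrt\delta\ge\frac12$ and $P=M-\gamma$. By (3), $PM=-\gamma P$, so
$$
(Pf)'+\gamma Pf/r=P\,(f'-Mf/r)\in L^2 .
$$
The Lemma with $N=-\gamma$ gives $Pf=r^{-\gamma}c+o(r^{1/2})$ for some $c\in\mathbb C^2$. Since $Pf\in L^2$ and $r^{-\gamma}\notin L^2(0,1)$, we have $c=0$. Thus $Pf=o(r^{1/2})$, and likewise $Pg=o(r^{1/2})$.

The matrix $P$ is real with trace $-2\gamma$. So (8) gives, for small $r$,
$$
2\gamma\,|W|=\bigl|[Pf,g]+[f,Pg]\bigr|\le r^{1/2}\bigl(|f|+|g|\bigr).
$$
Hence $|W|^2/r$ is integrable near $0$. Since $W(0+)$ exists and $1/r$ is not integrable near $0$,
$$
W(0+)=0.
\tag{11}
$$

Now apply (9) to the components of $\psi,\varphi\in\mathcal D(H_{\max})$, and sum over all channels by Parseval's identity. By (10) and (11), the left side of (6) equals
$$
\sum_{s\in I}[a_s,b_s]=\sum_{s\in I}\bigl(a_s^+\overline{b_s^-}-a_s^-\overline{b_s^+}\bigr),
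$$
which is the right side of (6).

### Step 3. Surjectivity and density

Let vectors $a_s\in\mathbb C^2$, $s\in I$, be given. Choose a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $f_s=\chi\,r^{M_s}a_s$. By (7), $f_s\in L^2$, and
$$
f_s'-M_sf_s/r=\chi'\,r^{M_s}a_s\in L^2 .
$$
So $\psi=\sum_{s\in I}U_sf_s$ is in $L^2$ and is smooth away from the origin. By (1) and (2), $H\psi\in L^2$. Thus $\psi\in\mathcal D(H_{\max})$, and its boundary values (4) are the prescribed $a_s$.

Finally, the kernel of $(\Gamma^+,\Gamma^-)$ contains the dense set $C_c^\infty(\mathbb R^3\setminus\{0\})^4$. This proves (b). $\blacksquare$

## 4. The maps are those of Cassano and Pizzichillo

This section only translates notation. Fix $s\in I$ and drop the index.

For $\delta=0$, [CP2] writes
$$
f(r)=(1+M\log r)A+o(r^{1/2}),
$$
with the same $M$ as ours, and takes the vector $A=(A^+,A^-)$ as the pair of boundary values. Since $M^2=0$, we have $1+M\log r=r^M$. So this is (5), with $a=A$.

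For $\delta\ne0$, let $z=\sqrt\delta$ if $\delta>0$, and $z=i\sqrt{|\delta|}$ if $\delta<0$. Then [CP2] writes
$$
f(r)=B\begin{pmatrix}A^+r^{z}\\A^-r^{-z}\end{pmatrix}+o(r^{1/2})
\tag{12}
$$
and takes $BA$ as the pair of boundary values. The matrix $B$, called $D_{k_j}$ or $E_{k_j}$ there, is a nonzero multiple of
$$
\begin{pmatrix}\kappa-z&\nu-\mu\\-\nu-\mu&z-\kappa\end{pmatrix}\quad\text{if }\kappa\ne z,
\qquad\qquad
\begin{pmatrix}\mu-\nu&2z\\2z&-\nu-\mu\end{pmatrix}\quad\text{if }\kappa=z .
$$
Since $\nu^2-\mu^2=\kappa^2-z^2$, these matrices have determinants $2z(\kappa-z)$ and $-4z^2$ respectively. So $B$ is invertible.

In each matrix, up to sign, the first column is a column of $M+z$ and the second is a column of $M-z$. Since $M(M\pm z)=\pm z(M\pm z)$, it follows that $MB=B\operatorname{diag}(z,-z)$. The leading term of (12) is therefore $r^MBA$. So (12) is (5), with $a=BA$.

Thus the expansions of [CP2] exist, their coefficients are unique, and the boundary maps defined there coincide with ours.

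## 5. Remarks

**Self-adjoint extensions.** The classification in [CP2, Theorem 1.7] follows from the Theorem as it does there, by the abstract theory of boundary triples [BGP, Theorems 1.2 and 1.12, Proposition 1.5]. The self-adjoint extensions of $H_{\min}$ correspond bijectively to the unitary $d\times d$ matrices $V$. The extension belonging to $V$ is the restriction of $H_{\max}$ to
$$
\{\psi\in\mathcal D(H_{\max}):\ i(1+V)\Gamma^+\psi=(1-V)\Gamma^-\psi\}.
$$
Our proof also covers $d=0$. In that case (6) says that $H_{\max}$ is symmetric, so $H_{\min}$ is essentially self-adjoint.

**Why the threshold needs no extra work.** At $\delta=\frac14$, an element of $\mathcal D_M$ need not be $O(r^{1/2})$. For example, take $f=r^{1/2}|\log r|^{1/4}v$ near $0$, where $v\neq0$ and $Mv=\frac12v$. A proof that estimates all of $f$ therefore meets a logarithmic loss. This loss lies in $\ker P$, and Step 2 estimates only $Pf$.

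**Test functions at the origin.** In [CP1], $H_{\max}$ is defined by testing against all of $C_c^\infty(\mathbb R^3)^4$. This gives the same operator. Indeed, for such a test function $\varphi$ and $0<\varepsilon\le1$, put $\varphi_\varepsilon=\chi(r/\varepsilon)\varphi$. Then
$$
|\varphi_\varepsilon|+|H\varphi_\varepsilon|\le Cr^{-1}\mathbf 1_{\{r\le2\varepsilon\}},
$$
and the right side tends to $0$ in $L^2(\mathbb R^3)$. So $\varphi-\varphi_\varepsilon\in\mathcal D(H_{\min})$ converges to $\varphi$ in the graph norm.
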